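# Transversally anisotropic Calderón problems without Gaussian beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dos Santos Ferreira, Kurylev, Lassas and Salo proved that boundary measurements on a conformally transversally anisotropic manifold determine a continuous potential, and a metric within its conformal class, provided the transversal geodesic ray transform is injective. We give a short proof under the same hypotheses. The amplitudes of our complex geometrical optics solutions are windowed Fourier transforms of exact transversal waves, and we integrate over the frequency instead of sending it to infinity. One energy inequality keeps these waves on a geodesic. No eikonal, Riccati or transport equation is solved, and no microlocal analysis is used.

**Contents.** 1. Introduction. 2. Complex geometrical optics. 3. Waves concentrating on a geodesic. 4. Integration over the frequency.

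## 1. Introduction

Calderón's problem asks whether the conductivity inside a body can be found from electrical measurements on its surface. For an anisotropic body of dimension at least three, the conductivity is encoded by a Riemannian metric. This paper gives an elementary proof of the main uniqueness theorem of Dos Santos Ferreira, Kurylev, Lassas and Salo [DKLS], which concerns metrics with a Euclidean direction.

Throughout, $(M,g)$ is a smooth compact oriented Riemannian manifold with boundary, of dimension $n\ge 3$. For a bounded, possibly complex potential $q$, the measurements are modelled by
$$
C_{g,q}=\{(u|_{\partial M},\partial_\nu u|_{\partial M})\,;\ u\in H^1(M),\ (-\Delta_g+q)u=0\}.
$$
The normal derivative is defined by the bilinear pairing
$$
\langle\partial_\nu u,\varphi\rangle=\int_M(\langle du,d\varphi\rangle+qu\varphi)\,dV_g,\qquad \varphi\in H^1(M).
$$
We write $C_g=C_{g,0}$. The geometric hypotheses are those of [DKLS].

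**Definition.** The manifold $(M,g)$ is *conformally transversally anisotropic* (CTA) if $M\subset\subset\mathbb R\times M_0$ and $g=c(e\oplus g_0)$. Here $c>0$ is smooth, $e$ is the Euclidean metric on $\mathbb R$, and $(M_0,g_0)$ is a compact manifold with boundary, the *transversal manifold*. Points are written $x=(x_1,x')$.

**Definition.** A unit speed geodesic $\gamma:[0,L]\to M_0$ is *nontangential* if it meets $\partial M_0$ exactly at the times $0$ and $L$, and does so transversally. The ray transform on $M_0$ is *injective* if zero is the only function in $C(M_0)$ whose integrals over all such geodesics vanish.

We prove the following two theorems of [DKLS].

**Theorem 1.1.** *Suppose that $g_1$ and $g_2$ are conformal CTA metrics on $M$ whose transversal manifold has injective ray transform. Then $C_{g_1}=C_{g_2}$ implies $g_1=g_2$.*

**Theorem 1.2.** *Suppose that $(M,g)$ is CTA and its transversal manifold has injective ray transform. Then any $q_1,q_2\in C(M)$ with $C_{g,q_1}=C_{g,q_2}$ are equal.*

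The difficulty lies in the next statement, also due to [DKLS]. It puts no condition on $M_0$.

**Theorem 1.3.** *Suppose that $(M,g)$ is CTA, $q_1,q_2\in C(M)$ and $C_{g,q_1}=C_{g,q_2}$. Extend $q=c(q_1-q_2)$ by zero outside $M$, and put*
$$
f_\lambda(x')=\int_{\mathbb R}e^{-2i\lambda x_1}q(x_1,x')\,dx_1 .
$$
*Then $q$ is continuous, and for all $\lambda\in\mathbb R$ and all nontangential geodesics $\gamma:[0,L]\to M_0$,*
$$
\int_0^L e^{-2\lambda t}f_\lambda(\gamma(t))\,dt=0. \tag{1.1}
$$

The method of complex geometrical optics [SU] was brought to CTA manifolds in [DKSU], where $M_0$ is assumed simple. For general $M_0$, the proof in [DKLS] builds quasimodes concentrating on $\gamma$. Its Gaussian beam construction uses Fermi charts, a complex matrix Riccati equation with its positivity and determinant properties, and transport equations. The local pieces are then glued, and their cross terms at self-intersections are estimated. A second construction in [DKLS] uses Fourier integral operators and Egorov's theorem. See [KS], [MSS] for variants of the beam construction and [Sa] for the microlocal viewpoint.

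Much more general results have appeared recently. The preprint [O] resolves the smooth anisotropic problem. Potentials on arbitrary manifolds are treated in [CJLT] in the smooth real case, and in [CFKU, Corollary 1.6] in the bounded case. The last result contains Theorem 1.2. These proofs continue a mixed Green kernel on a product manifold by Carleman estimates and then control it near the diagonal. They are considerably longer than the argument below, which uses nothing from them and does not reach their generality.

Our proof of Theorem 1.3 has three steps.

1. Complex geometrical optics gives an upper bound for $|\int f_\lambda|v|^2|$ that holds for *every* function $v$ on $M_0$ and *every* frequency $\tau$.
2. An energy inequality gives exact waves $w_k$ with $w_k(t)^2\,dV\to\delta_{\gamma(t)}$ at each time $t$. Conjugate points play no role in it.
3. We take for $v$ the Fourier transform in time of a cutoff of $w_k$, and integrate the bound over $\tau$. Plancherel's theorem turns the result into (1.1). Since it pairs only equal times, there is nothing to glue at self-intersections.

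Several ingredients are borrowed. Step 1 is a quantitative form of [DKLS, Section 2], with solvability proved by separation of variables as in [KSU]. The passage from Theorem 1.3 to Theorems 1.2 and 1.1 also follows [DKLS]. Recovering boundary values with concentrating solutions goes back to [KV].

The existence of waves concentrating on a ray is classical, and is usually proved with Gaussian beams [Ra], [Sb]. Our proof is a modulated energy argument in the spirit of [Br], [Je]. It is also related to the derivation of geodesic motion from conservation of stress-energy [GW]. The use of a time cutoff and Plancherel's theorem is familiar from control theory [BZ], and complex geometrical optics parameters are averaged, for another purpose, in [HT]. The contribution here is to combine steps 2 and 3 so that the quasimode construction is no longer needed.

For Theorems 1.2 and 1.3 we use only textbook facts, such as elliptic regularity, Rellich's theorem and eigenfunction expansions. As in [DKLS], Theorem 1.1 also needs the standard boundary determination of a conformal factor, stated where it is used. The independent results of [DKLS] on infinite cylinders are not considered.

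Sections 2, 3 and 4 carry out the three steps in order. The theorems are proved in Section 4.

## 2. Complex geometrical optics

Assume the hypotheses of Theorem 1.3. Embed $(M_0,g_0)$ in a closed manifold $(N,g_0)$ of the same dimension, and choose $J=(-R,R)$ with $M\subset J\times M_0$. In this section $\Delta$, $dV$ and norms on $M$ refer to $\tilde g=e\oplus g_0$.

We begin with the usual integral identity. Let $U_j\in H^1(M)$ solve $(-\Delta_g+q_j)U_j=0$, and let $U$ solve the second equation with the Cauchy data of $U_1$. Then
$$
\begin{aligned}
\int_M(\langle dU_1,dU_2\rangle_g+q_1U_1U_2)\,dV_g
&=\int_M(\langle dU,dU_2\rangle_g+q_2UU_2)\,dV_g\\
&=\int_M(\langle dU_1,dU_2\rangle_g+q_2U_1U_2)\,dV_g,
\end{aligned}
$$
first because the normal derivatives agree, and then because $U-U_1\in H^1_0(M)$. Hence $\int_M(q_1-q_2)U_1U_2\,dV_g=0$.

Put $a=c^{(n-2)/4}$. For any metric $\tilde g$ one has $dV_{c\tilde g}=ca^2dV_{\tilde g}$ and $\Delta_{c\tilde g}=(ca^2)^{-1}\operatorname{div}_{\tilde g}(a^2\nabla_{\tilde g}\,\cdot\,)$, so
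$$
ca\,\Delta_{c\tilde g}(u/a)=\Delta_{\tilde g}u-(a^{-1}\Delta_{\tilde g}a)u. \tag{2.1}
$$
Set $P_j=-\Delta+V_j$ with $V_j=cq_j+a^{-1}\Delta a$. Substituting $U_j=u_j/a$, we obtain
$$
\int_M q\,u_1u_2\,dV=0\quad\text{whenever } u_j\in H^1(M),\ P_ju_j=0. \tag{2.2}
$$

**Lemma 2.1.** *There are $C,\tau_0\ge1$ such that, for real $\tau$ with $|\tau|\ge\tau_0$, each $P_j$ has a bounded right inverse $G_{j,\tau}:L^2(M)\to H^2(M)$ satisfying*
$$
\|e^{\tau x_1}G_{j,\tau}F\|_{L^2(M)}\le C|\tau|^{-1}\|e^{\tau x_1}F\|_{L^2(M)} .
$$

*Proof.* For $\alpha\in\mathbb R$, a right inverse of $\partial_1-\alpha$ on $L^2(J)$ is
$$
T_\alpha F(x_1)=\int_{\pm R}^{x_1}e^{\alpha(x_1-y)}F(y)\,dy,
$$
where we start from $R$ if $\alpha>0$ and from $-R$ otherwise. Young's inequality gives
$$
\|T_\alpha\|\le\int_0^{2R}e^{-|\alpha|y}\,dy\le\min(2R,|\alpha|^{-1}).
$$

Decompose $L^2(N)$ into eigenspaces of $-\Delta_{g_0}$. For the eigenvalue $\mu^2$, the operator $e^{\tau x_1}\Delta e^{-\tau x_1}$ acts as $(\partial_1-\tau+\mu)(\partial_1-\tau-\mu)$, which has the right inverse $T_{\tau+\mu}T_{\tau-\mu}$. One of $|\tau\pm\mu|$ is at least $|\tau|$. So the direct sum $K_\tau$ of these operators is a distributional right inverse on $L^2(J\times N)$ of norm at most $2R/|\tau|$.

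Extend functions on $M$ by zero, apply $K_\tau$, and restrict to $M$. By interior elliptic regularity, this makes $K_\tau$ a bounded map $L^2(M)\to H^2(M)$. For large $|\tau|$ we have $\|V_jK_\tau\|\le 1/2$ on $L^2(M)$, and we take
$$
G_{j,\tau}=-e^{-\tau x_1}K_\tau(I-V_jK_\tau)^{-1}e^{\tau x_1}. \qquad\square
$$

**Lemma 2.2.** *The function $q$ vanishes on $\partial M$. Consequently $q\in C_c(\mathbb R\times N)$, and $f_\lambda$ is continuous on $N$ and vanishes outside $M_0$.*

*Proof.* Let $p\in\partial M$ and let $\mathcal O$ be a neighbourhood of $p$ in $M$. Take a real $\theta\in C^\infty(M)$ that vanishes near $p$ and equals $1$ outside $\mathcal O$. By solvability of the Dirichlet problem, the real harmonic functions $h\in C^\infty(M)$ with $\theta h|_{\partial M}=0$ form an infinite-dimensional space. Choose an $L^2(M)$-orthonormal sequence $h_k$ in it, so that $h_k\rightharpoonup0$.

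Testing $\Delta h_k=0$ against $\theta^2h_k$ gives $\|d(\theta h_k)\|_{L^2}=\|h_k\,d\theta\|_{L^2}\le C$. Thus $\theta h_k\to0$ in $L^2$ by Rellich's theorem.

The functions $h_k-G_{j,\tau_0}(V_jh_k)$ solve $P_ju=0$. They differ from $h_k$ by $o(1)$ in $L^2$, because $G_{j,\tau_0}$ is compact on $L^2$. Hence (2.2) gives $\int qh_k^2\,dV\to0$, and
$$
|q(p)|=\lim_{k\to\infty}\Big|\int_M(q-q(p))h_k^2\,dV\Big|\le\sup_{\mathcal O}|q-q(p)|.
$$
Shrinking $\mathcal O$ shows that $q(p)=0$. $\square$

The next inequality is all that we will use from the boundary measurements.

**Proposition 2.3.** *Fix $\lambda\in\mathbb R$. For $\tau\in\mathbb R$, $s=\tau+i\lambda$ and $v\in C^2(M_0)$, put*
$$
\varepsilon_\tau(v)=\frac{\|v\|_{L^2(M_0)}+\|(\Delta_{g_0}+s^2)v\|_{L^2(M_0)}}{1+|\tau|}.
$$
*Then, with $C$ independent of $\tau$ and $v$,*
$$
\Big|\int_{M_0}f_\lambda|v|^2\,dV_{g_0}\Big|\le C\,\varepsilon_\tau(v)\big(\|v\|_{L^2(M_0)}+\varepsilon_\tau(v)\big). \tag{2.3}
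$$

*Proof.* If $|\tau|<\tau_0$, this follows from $\|v\|_{L^2(M_0)}\le(1+\tau_0)\varepsilon_\tau(v)$. Otherwise define solutions of $P_ju_j=0$ by
$$
\begin{aligned}
u_1&=(I-G_{1,\tau}P_1)(e^{-sx_1}v)=e^{-sx_1}(v+r_1),\\
u_2&=(I-G_{2,-\tau}P_2)(e^{\bar sx_1}\bar v)=e^{\bar sx_1}(\bar v+r_2).
\end{aligned}
$$
We have $P_1(e^{-sx_1}v)=e^{-sx_1}(V_1-\Delta_{g_0}-s^2)v$ and $P_2(e^{\bar sx_1}\bar v)=e^{\bar sx_1}(V_2-\Delta_{g_0}-\bar s^2)\bar v$. Since $M\subset J\times M_0$, Lemma 2.1 gives $\|r_j\|_{L^2(M)}\le C\varepsilon_\tau(v)$. By (2.2),
$$
\int_{M_0}f_\lambda|v|^2\,dV_{g_0}=-\int_Mq\,e^{-2i\lambda x_1}(vr_2+\bar vr_1+r_1r_2)\,dV .
$$
Now apply the Cauchy–Schwarz inequality. $\square$

**Remark.** Suppose that $v_k$ is bounded in $L^2(M_0)$, $\varepsilon_{\tau_k}(v_k)\to0$, and $|v_k|^2dV_{g_0}$ converges weakly to a measure $\mu$. Then (2.3) gives $\int f_\lambda\,d\mu=0$. This recovers the theorem of [DKLS] on limit measures of quasimodes for real $\lambda$, the case treated in its proof there.

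## 3. Waves concentrating on a geodesic

In this section all geometric notation refers to the closed manifold $(N,g_0)$, whose points we denote by $x$, and $\|\cdot\|$ is the norm of $L^2(N)$. A *wave* is a real smooth solution of $z_{tt}=\Delta z$ on $\mathbb R\times N$. Smooth real initial data determine a wave, and its energy $\|z_t\|^2+\|\nabla z\|^2$ is constant in time.

**Proposition 3.1.** *For every unit speed geodesic $\gamma:\mathbb R\to N$ there are waves $w_k$ such that $\sup_{k,t}\|w_k(t)\|<\infty$ and, for each $t\in\mathbb R$,*
$$
w_k(t)^2\,dV\to\delta_{\gamma(t)}\quad\text{weakly as }k\to\infty .
$$

We may assume that $N$ is connected. Put $r(t,x)=\operatorname{dist}(x,\gamma(t))$. The idea is to measure energy along a vector field $\partial_t+Y$ that is null on the ray $\Gamma=\{(t,\gamma(t))\}$ and timelike everywhere else.

**Lemma 3.2.** *There is a smooth time-dependent vector field $Y$ on $N$ with $Y(t,\gamma(t))=\dot\gamma(t)$ such that, with $\rho=1-|Y|^2$, on each bounded time interval*
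$$
C^{-1}r^2\le\rho\le Cr^2,\qquad |\partial_tY|+|\nabla Y|\le Cr,\qquad |(\partial_t+Y)\rho|\le Cr^2. \tag{3.1}
$$

*Proof.* Let $r_0>0$ be smaller than the injectivity radius. Choose a smooth nonincreasing function $\beta$ on $[0,\infty)$ with $\beta(\sigma)=1-\sigma$ near $0$ and $\beta(\sigma)=0$ for $\sigma\ge r_0^2$. For $r\le r_0$, let $Y(t,x)$ be $\beta(r^2)$ times the parallel transport of $\dot\gamma(t)$ along the shortest geodesic from $\gamma(t)$ to $x$. Set $Y=0$ elsewhere. Then $Y$ is smooth and $\rho=1-\beta(r^2)^2$, which gives the first bound.

By construction $\nabla Y=0$ on $\Gamma$. Differentiating $Y(t,\gamma(t))=\dot\gamma(t)$ covariantly and using the geodesic equation gives $\partial_tY=0$ on $\Gamma$. This proves the second bound.

Finally, $X=\partial_t+Y$ is tangent to $\Gamma$, and $d\rho=0$ at points of $\Gamma$. Hence on $\Gamma$ we have $X\rho=0$ and
$$
ZX\rho=X(Z\rho)+[Z,X]\rho=0
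$$
for every vector field $Z$ on $\mathbb R\times N$. Taylor's formula gives the third bound. $\square$

For a wave $z$, put $\eta=\nabla z+z_tY$ and
$$
E(t)=\int_N\big(|\eta|^2+\rho z_t^2\big)\,dV=\int_N\big(z_t^2+|\nabla z|^2+2z_t\langle Y,\nabla z\rangle\big)\,dV .
$$
Smallness of $E(t)$ means that the wave is located near $\gamma(t)$ and moves in the direction $\dot\gamma(t)$.

**Lemma 3.3.** *For each $T>0$ there is $C$ such that every wave satisfies $E(t)\le CE(0)$ for $|t|\le T$.*

*Proof.* Since the ordinary energy is conserved,
$$
E'=2\int_N\big(\Delta z\,\langle Y,\nabla z\rangle+z_t\langle Y,\nabla z_t\rangle+z_t\langle\partial_tY,\nabla z\rangle\big)\,dV .
$$
Integrating the first two terms by parts gives
$$
E'=\int_N\Big(2\big\langle z_t\partial_tY-\nabla_{\nabla z}Y,\nabla z\big\rangle+(\operatorname{div}Y)\big(|\nabla z|^2-z_t^2\big)\Big)\,dV .
$$
Substitute $\nabla z=\eta-z_tY$ and write $A=\partial_tY+\nabla_YY$. The integrand becomes
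$$
\begin{aligned}
&\big(-2\langle A,Y\rangle-\rho\operatorname{div}Y\big)z_t^2\\
&\quad+2z_t\big(\langle A,\eta\rangle+\langle\nabla_\eta Y,Y\rangle-(\operatorname{div}Y)\langle Y,\eta\rangle\big)\\
&\quad+(\operatorname{div}Y)|\eta|^2-2\langle\nabla_\eta Y,\eta\rangle .
\end{aligned}
$$
Here $-2\langle A,Y\rangle=(\partial_t+Y)\rho$. By (3.1), the three lines are bounded in absolute value by $Cr^2z_t^2$, $Cr|z_t||\eta|$ and $C|\eta|^2$ respectively. Since $r^2\le C\rho$, we get $|E'|\le CE$, and Gronwall's inequality applies. $\square$

*Proof of Proposition 3.1.* Take normal coordinates $y=(y_1,y')$ centred at $\gamma(0)$, with $\partial_{y_1}=\dot\gamma(0)$ at the origin. Fix a real nonzero $b\in C_c^\infty(\mathbb R^{n-1})$. For large $k$, let $z_k$ be the wave with
$$
z_k(0)=c_k\,b(k^2y_1,ky'),\qquad \partial_tz_k(0)=-\partial_{y_1}z_k(0),
$$
where $c_k$ is chosen so that $\|\partial_tz_k(0)\|=1$. We show that the waves $w_k=\partial_tz_k$ have the required properties.

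Scaling gives $\|\partial_{y'}z_k(0)\|=O(1/k)$. On the support of the data we have $r=O(1/k)$, so there $Y=\partial_{y_1}+O(1/k)$ and $g_0^{ij}=\delta^{ij}+O(1/k)$. Therefore $\|\eta_k(0)\|=O(1/k)$ and $E_k(0)=O(k^{-2})$. By Lemma 3.3, for each $t$,
$$
\|\eta_k(t)\|\to0,\qquad \|r\,w_k(t)\|\to0. \tag{3.2}
$$

The conserved energy of $z_k$ is $\|w_k\|^2+\|\eta_k-w_kY\|^2$. Evaluated at $t=0$, it tends to $2$, so $\|w_k(t)\|$ is bounded uniformly in $k$ and $t$. Evaluated at any fixed $t$, it equals $2\|w_k(t)\|^2+o(1)$, by (3.2) and $|Y|^2=1-\rho$. Hence $\|w_k(t)\|\to1$. Together with the second limit in (3.2), this gives $w_k(t)^2dV\to\delta_{\gamma(t)}$. $\square$

## 4. Integration over the frequency

We now insert the waves of Section 3 into (2.3).

*Proof of Theorem 1.3.* Continuity of $q$ is Lemma 2.2. Fix $\lambda\in\mathbb R$, extend $\gamma$ to a complete geodesic of $N$, and take $w_k$ from Proposition 3.1. Since $\gamma$ crosses $\partial M_0$ transversally at both ends, there is a real $\chi\in C_c^\infty(\mathbb R)$, equal to $1$ near $[0,L]$, such that $\gamma(t)\notin M_0$ for $t\in\operatorname{supp}\chi\setminus[0,L]$.

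For real $\psi\in C_c^\infty(\mathbb R)$ and $s=\tau+i\lambda$, define smooth functions on $N$ by
$$
W_k^\psi(\tau)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{ist}\psi(t)w_k(t)\,dt,\qquad v_k(\tau)=W_k^\chi(\tau).
$$
The wave equation and two integrations by parts in $t$ give
$$
(\Delta_{g_0}+s^2)v_k=W_k^{\chi''}+2isW_k^{\chi'}. \tag{4.1}
$$
For every bounded measurable function $\varphi$ on $N$, Plancherel's theorem gives
$$
\int_{\mathbb R}\int_N\varphi\,|W_k^\psi(\tau)|^2\,dV_{g_0}\,d\tau=\int_{\mathbb R}e^{-2\lambda t}\psi(t)^2\int_N\varphi\,w_k(t)^2\,dV_{g_0}\,dt .
$$
We use this with $\varphi=1$, $\varphi=f_\lambda$ and $\varphi=1_{M_0}$ in turn. Proposition 3.1 and dominated convergence yield
$$
\int_{\mathbb R}\|v_k(\tau)\|_{L^2(N)}^2\,d\tau\le C, \tag{4.2}
$$
$$
\int_{\mathbb R}\int_{M_0}f_\lambda|v_k(\tau)|^2\,dV_{g_0}\,d\tau\to\int_0^Le^{-2\lambda t}f_\lambda(\gamma(t))\,dt, \tag{4.3}
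$$
$$
\int_{\mathbb R}\Big(\|W_k^{\chi'}(\tau)\|^2_{L^2(M_0)}+\|W_k^{\chi''}(\tau)\|^2_{L^2(M_0)}\Big)\,d\tau\to0. \tag{4.4}
$$
In (4.3) we used Lemma 2.2. In (4.4) we used that $\gamma(t)$ lies outside the closed set $M_0$ for $t\in\operatorname{supp}\chi'$.

Next, $(w_k(t),w_k(t'))_{L^2(N)}\to0$ whenever $\gamma(t)\ne\gamma(t')$, because the two factors concentrate at different points. As $\gamma$ is locally injective, for each $t$ this excludes only a discrete set of $t'$. Dominated convergence gives
$$
\sup_{\tau}\|v_k(\tau)\|_{L^2(N)}^2\le C\iint_{(\operatorname{supp}\chi)^2}\big|(w_k(t),w_k(t'))_{L^2(N)}\big|\,dt\,dt'\to0. \tag{4.5}
$$

By (4.1),
$$
\varepsilon_\tau(v_k(\tau))\le\frac{\|v_k(\tau)\|_{L^2(N)}}{1+|\tau|}+C\Big(\|W_k^{\chi'}(\tau)\|_{L^2(M_0)}+\|W_k^{\chi''}(\tau)\|_{L^2(M_0)}\Big).
$$
So (4.4) and (4.5) show that $\varepsilon_\tau(v_k(\tau))\to0$ in $L^2(\mathbb R,d\tau)$.

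Apply (2.3) to $v_k(\tau)$ and integrate over $\tau\in\mathbb R$. By (4.2) and the Cauchy–Schwarz inequality, the integral of the right side tends to zero. Hence the limit in (4.3) is zero, which is (1.1). $\square$

*Proof of Theorem 1.2.* Since $q$ is continuous and compactly supported, $f_\lambda=\sum_{m\ge0}\lambda^mF_m$ is an entire function of $\lambda$ with values in $C(M_0)$. Suppose it is not identically zero, and let $F_m$ be its first nonzero coefficient. Divide (1.1) by $\lambda^m$ and let $\lambda\to0$ through real values. Then $F_m$ integrates to zero over every nontangential geodesic, contrary to injectivity. Thus $f_\lambda=0$ for all $\lambda$. Uniqueness for the Fourier transform gives $q=0$, that is, $q_1=q_2$. $\square$

*Proof of Theorem 1.1.* We use the following boundary determination result [DKSU, Proposition 8.1]. If $(M,g)$ is a smooth compact manifold with boundary of dimension $n\ge3$, $c>0$ is smooth, and $C_{cg}=C_g$, then $c=1$ and $\partial_\nu c=0$ on $\partial M$.

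Write $g_1=cg_2$, and put $a=c^{(n-2)/4}$ and $V=a^{-1}\Delta_{g_2}a$. By (2.1), multiplication by $a$ maps the $g_1$-harmonic functions bijectively onto the solutions of $(-\Delta_{g_2}+V)u=0$. It preserves Cauchy data, because $a=1$ and $\partial_\nu a=0$ on $\partial M$. Therefore
$$
C_{g_2,V}=C_{g_1}=C_{g_2,0},
$$
and Theorem 1.2 gives $V=0$. So $a$ is harmonic with boundary value $1$. Hence $a\equiv1$ and $g_1=g_2$. $\square$

## References

[Br] Y. Brenier, *Convergence of the Vlasov–Poisson system to the incompressible Euler equations*, Comm. PDE 25 (2000), 737–754.

[BZ] N. Burq, M. Zworski, *Geometric control in the presence of a black box*, J. Amer. Math. Soc. 17 (2004), 443–471.

[CFKU] C. I. Cârstea, A. Feizmohammadi, K. Krupchyk, G. Uhlmann, *The anisotropic Calderón problem and its linearizations from local boundary measurements*, arXiv:2612.32591.

[CJLT] L. Chen, Y. Jiang, H. Liu, L. Tao, *Determining Schrödinger potentials on Riemannian manifolds*, arXiv:2609.18711.

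[DKSU] D. Dos Santos Ferreira, C. E. Kenig, M. Salo, G. Uhlmann, *Limiting Carleman weights and anisotropic inverse problems*, Invent. Math. 178 (2009), 119–171.

[DKLS] D. Dos Santos Ferreira, Y. Kurylev, M. Lassas, M. Salo, *The Calderón problem in transversally anisotropic geometries*, J. Eur. Math. Soc. 18 (2016), 2579–2626; arXiv:1305.1273.

[GW] R. Geroch, J. O. Weatherall, *The motion of small bodies in space-time*, Comm. Math. Phys. 364 (2018), 607–634.

[HT] B. Haberman, D. Tataru, *Uniqueness in Calderón's problem with Lipschitz conductivities*, Duke Math. J. 162 (2013), 497–516.

[Je] R. L. Jerrard, *Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space*, Anal. PDE 4 (2011), 285–340.

[KS] C. E. Kenig, M. Salo, *The Calderón problem with partial data on manifolds and applications*, Anal. PDE 6 (2013), 2003–2048.

[KSU] C. E. Kenig, M. Salo, G. Uhlmann, *Inverse problems for the anisotropic Maxwell equations*, Duke Math. J. 157 (2011), 369–419.

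[KV] R. Kohn, M. Vogelius, *Determining conductivity by boundary measurements*, Comm. Pure Appl. Math. 37 (1984), 289–298.

[MSS] S. Ma, S. K. Sahoo, M. Salo, *The anisotropic Calderón problem at large fixed frequency on manifolds with invertible ray transform*, arXiv:2207.02623.

[O] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint (2026), github.com/openai/math.

[Ra] J. Ralston, *Gaussian beams and the propagation of singularities*, in Studies in Partial Differential Equations, MAA Stud. Math. 23 (1982), 206–248.

[Sa] M. Salo, *The Calderón problem and normal forms*, arXiv:1702.02136.

[Sb] J. Sbierski, *Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes*, Anal. PDE 8 (2015), 1379–1420.

[SU] J. Sylvester, G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. 125 (1987), 153–169.
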